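\documentclass[a4paper,11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hess}{\mathrm{Hess}}
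\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\BE}{BE}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short route from almost smooth spaces to RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two theorems of Honda and Sun which characterize RCD spaces among almost smooth spaces. The proof rests on the density of functions that are harmonic near the singular set. It also shows that the Poincar\'e inequality can be removed from the hypotheses.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation and background}
A metric measure space is \emph{almost smooth} if it is a weighted Riemannian manifold $\cR$ away from a closed set $\cS$ of zero capacity. A lower Ricci bound on $\cR$ gives the Bochner inequality there. To decide whether the space is an $\RCD$ space, the main task is to extend this inequality across $\cS$. This problem arises for stratified spaces \cite{BKMR}, for singular K\"ahler metrics \cite{Sz, dBS, GSS}, and for bounded measurable Riemannian metrics \cite{DWWW, AS}.

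For compact spaces, Honda \cite{Honda} obtained the extension when the spectrum is discrete and the eigenfunctions are Lipschitz. Sz\'ekelyhidi \cite{Sz} showed that the ordinary notion of zero capacity suffices for this criterion. Honda and Sun \cite{HS} then found criteria of a local nature, valid also for non-compact and weighted spaces. Their proofs use a considerable amount of regularity theory on spaces with volume doubling and a Poincar\'e inequality. The aim of this paper is to prove their theorems without that theory.

\subsection{Main results}
As in \cite{HS}, PI stands for uniformly local volume doubling together with a local Poincar\'e inequality, SL for the Sobolev-to-Lipschitz property, and QL for a quantitative Lipschitz estimate on harmonic functions. We write $\Ric_N$ for the $N$-Bakry-\'Emery Ricci tensor of $\cR$. All definitions are recalled in Sections \ref{sec:mm} and \ref{sec:as}. The following are Theorems 1.1 and 1.2 of \cite{HS}.

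\begin{theorem}[Characterization of RCD by harmonic functions]\label{thm:QL}
Let $K\in\mathbb{R}$ and $N\in[n,\infty)$. For an $n$-dimensional almost smooth metric measure space $X$ which is a length space, the following are equivalent.
\begin{enumerate}
\item $X$ is an $\RCD(K,N)$ space.
\item $X$ satisfies PI, SL and QL, and $\Ric_N\ge K$ on $\cR$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Characterization of RCD in codimension $4$]\label{thm:four}
In the setting of Theorem \ref{thm:QL}, suppose that every open ball $B$ satisfies
\begin{equation}\label{eq:four}
\limsup_{\epsilon\to0}\epsilon^{-4}\meas\big(B_\epsilon(\cS\cap B)\big)<\infty,
\end{equation}
where $B_\epsilon(\cdot)$ is the open $\epsilon$-neighborhood. Then the following are equivalent.
\begin{enumerate}
\item $X$ is an $\RCD(K,N)$ space.
\item $X$ satisfies PI and SL, and $\Ric_N\ge K$ on $\cR$.
\end{enumerate}
\end{theorem}

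In both theorems, the implication from (1) to (2) consists of known properties of $\RCD$ spaces. We deduce the two converse implications from a single statement, in which neither volume doubling nor a Poincar\'e inequality is assumed.

\begin{theorem}[Bochner inequality across the singular set]\label{thm:BE}
Let $X$ be a proper $n$-dimensional almost smooth metric measure space with $\Ric_N\ge K$ on $\cR$, where $K\in\mathbb{R}$ and $N\in[n,\infty]$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] every bounded harmonic function $h$ on an open set $U\subset X$ has $|\nabla h|\in L^\infty_\loc(U)$;
\item[(b)] $\cS$ satisfies \eqref{eq:four}.
\end{itemize}
Then $X$ is a $\BE(K,N)$ space.
\end{theorem}

\subsection{Proof and organization}
The general scheme is that of \cite{Honda}. One finds a dense class of functions $f$ in the domain $D(\Delta)$ of the Laplacian for which $\cS$ can be cut off, bounds their Hessians in $L^2$, and passes to the limit. The Hessian bound is obtained by testing the Bochner inequality against the square of a cut-off function, as in \cite{Sz} and \cite[Lemma 4.3]{HS}.

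The difficulty lies in finding the dense class. In \cite{HS} it is provided by the heat flow or by Dirichlet eigenfunctions. These functions are not harmonic, so QL must first be upgraded to a gradient estimate for the Poisson equation \cite{JKY}. That estimate is then combined with Gaussian bounds for the heat kernel and its derivatives. Under \eqref{eq:four}, the gradient bounds come from interior gradient estimates on $\cR$ and Moser iteration, following \cite{DWWW}.

We replace all of this by two observations.
\begin{itemize}
\item \emph{Bounded functions which are harmonic near $\cS$ are dense in $D(\Delta)$.} This needs only $\meas(\cS)=0$ and the maximum principle (Proposition \ref{prop:dense}). Hypothesis (a) applies to such functions as it stands.
\item \emph{Under \eqref{eq:four}, no pointwise gradient bound is needed.} If $f$ and $\Delta f$ are bounded, the Caccioppoli inequality shows that $f$ has energy $O(\epsilon^2)$ within distance $\epsilon$ of $\cS$, locally. This is enough for a logarithmic cut-off (Proposition \ref{prop:cutoff}).
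\end{itemize}
The same Caccioppoli inequality controls the test function in the Bochner inequality. We can therefore work globally with Lipschitz cut-off functions, and need no local-to-global theorem.

The first observation should be compared with the density of functions which \emph{vanish} near $\cS$, studied in \cite{HMS, Sturm24} and \cite[Proposition 4.8]{HS}. The latter property already fails for a point in $\mathbb{R}^3$. Our individual tools are classical: the Caccioppoli inequality, logarithmic cut-offs, and the Neumann series for a Schr\"odinger operator. We have not seen them combined in this way for the present problem. No result of \cite{HS} is used in the proofs.

Section \ref{sec:mm} contains the definitions and the density result. In Section \ref{sec:as} we recall the Bochner formula on $\cR$ and construct the cut-off functions. The three theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:disc} comments on the hypotheses.

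\section{Analysis on metric measure space}\label{sec:mm}
We use the following conventions.
\begin{itemize}
\item A \emph{metric measure space} $X=(X,\dist,\meas)$ is a complete separable metric space with a Borel measure which is positive and finite on open balls. It is \emph{proper} if its closed balls are compact.
\item Integrals without a specified domain or measure are taken over $X$ with respect to $\meas$, and $\|\cdot\|_p$ is the norm of $L^p(X)$.
\item $\Lip_c(U)$ is the space of Lipschitz functions with compact support in $U$, and $\Lip f$ is the local slope of $f$.
\end{itemize}

\subsection{BE and RCD spaces}
The Cheeger energy $\Ch$ is the $L^2$-relaxation of $\frac12\int(\Lip f)^2$ from $\Lip\cap L^\infty\cap L^2(X)$. Its domain is $H^{1,2}(X)$, and $2\Ch(f)=\int|\nabla f|^2$, where $|\nabla f|$ is the minimal relaxed slope. We say that $X$ is \emph{infinitesimally Hilbertian} (IH) if $\|f\|_{H^{1,2}}^2=\|f\|_2^2+\|\nabla f\|_2^2$ defines a Hilbert norm. In this case $\langle\nabla f,\nabla g\rangle$ obeys the usual calculus rules \cite{GP}. In particular, $H^{1,2}\cap L^\infty(X)$ is an algebra, and the truncations of $f\in H^{1,2}(X)$ converge to $f$ in $H^{1,2}(X)$.

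Let $X$ be IH. A function $f\in H^{1,2}(X)$ belongs to $D(\Delta)$ if there is $\Delta f\in L^2(X)$ with $\int\langle\nabla f,\nabla\eta\rangle=-\int\eta\Delta f$ for all $\eta\in H^{1,2}(X)$. We give $D(\Delta)$ the norm
\[
\|f\|_D:=\|f-\Delta f\|_2=\big(\|f\|_2^2+2\|\nabla f\|_2^2+\|\Delta f\|_2^2\big)^{1/2},
\]
so that $G:=(1-\Delta)^{-1}$ is an isometry from $L^2(X)$ onto $D(\Delta)$. Put
\[
D_\infty(\Delta):=\{f\in D(\Delta): f,\Delta f\in L^\infty(X)\}.
\]
A function $h\in H^{1,2}_\loc(U)$ is \emph{harmonic} if $\int_U\langle\nabla h,\nabla\eta\rangle=0$ for all $\eta\in\Lip_c(U)$.

\begin{definition}[BE and RCD]
An IH space $X$ is a \emph{$\BE(K,N)$ space} if
\begin{equation}\label{eq:BE}
\frac12\int|\nabla f|^2\Delta\varphi\ge\int\varphi\left(\frac{(\Delta f)^2}{N}+\langle\nabla\Delta f,\nabla f\rangle+K|\nabla f|^2\right)
\end{equation}
whenever $0\le\varphi\in D_\infty(\Delta)$, $f\in D(\Delta)$ and $\Delta f\in H^{1,2}(X)$. It is an \emph{$\RCD(K,N)$ space} if in addition:
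\begin{enumerate}
\item (Volume growth) $\meas(B_r(x))\le Ce^{Cr^2}$ for some $x\in X$, some $C>1$ and all $r>0$;
\item (SL) each $f\in H^{1,2}(X)$ with $|\nabla f|\le1$ a.e.\ agrees a.e.\ with a $1$-Lipschitz function.
\end{enumerate}
\end{definition}

This is the definition adopted in \cite{HS}. For its relation with optimal transport, see \cite{AGS, AMS, EKS}.

\subsection{PI and QL}
\begin{definition}[PI and QL]
Each condition below asks for a non-decreasing function $c:(0,\infty)\to[1,\infty)$ such that the stated inequality holds for all $x\in X$ and $r>0$.
\begin{enumerate}
\item (Local volume doubling) $\meas(B_{2r}(x))\le c(r)\meas(B_r(x))$.
\item (Local Poincar\'e inequality) For a fixed $\Lambda\ge1$ and every Lipschitz function $f$, with mean $\bar f$ on $B_r(x)$,
\[
\frac{1}{\meas(B_r(x))}\int_{B_r(x)}|f-\bar f|\le c(r)\,r\left(\frac{1}{\meas(B_{\Lambda r}(x))}\int_{B_{\Lambda r}(x)}(\Lip f)^2\right)^{1/2}.
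\]
\item (QL) For every harmonic function $h$ on $B_r(x)$,
\[
\|\nabla h\|_{L^\infty(B_{r/2}(x))}\le\frac{c(r)}{r\,\meas(B_r(x))}\int_{B_r(x)}|h|.
\]
\end{enumerate}
The first two conditions together are called PI.
\end{definition}

The next theorem is the only result from RCD theory that we quote. As in \cite{HS}, it serves only for the implications from (1) to (2). Doubling is due to \cite{LV, Sturm06}, the Poincar\'e inequality to \cite{Rajala}, and QL to \cite[Theorems 1.1 and 1.2]{Jiang}.

\begin{theorem}[Known properties of RCD spaces]\label{thm:known}
If $N<\infty$, every $\RCD(K,N)$ space satisfies PI and QL.
\end{theorem}

In the opposite direction, PI enters only through the following standard fact.

\begin{lemma}[Consequences of doubling]\label{lem:doubling}
If $X$ is a length space with local volume doubling, then $X$ is proper and satisfies the volume growth condition.
\end{lemma}
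\begin{proof}
Fix $x\in X$ and $0<\epsilon<r$. By doubling, the balls $B_\epsilon(y)\subset B_{2r}(x)$ with $y\in B_r(x)$ have measure at least a fixed multiple of $\meas(B_{2r}(y))\ge\meas(B_r(x))$. Only finitely many of them can be pairwise disjoint. Hence balls are totally bounded, and $X$ is proper by completeness.

For $r\ge1$, let $\{x_j\}$ be a maximal $1$-separated subset of $B_{r-1/2}(x)$. The balls $B_{1/2}(x_j)$ are disjoint subsets of $B_r(x)$. Since $X$ is a length space, the balls $B_4(x_j)$ cover $B_{r+1}(x)$. Thus $\meas(B_{r+1}(x))\le c(2)^3\meas(B_r(x))$, and the growth is at most exponential.
\end{proof}

\subsection{Approximation by functions harmonic near a null set}
In this subsection $X$ is any IH metric measure space.

\begin{proposition}[Density]\label{prop:dense}
If $\cS\subset X$ is a Borel set with $\meas(\cS)=0$, then the linear space
\[
\cA:=\{f\in D_\infty(\Delta):\Delta f=0\text{ a.e.\ on some open set containing }\cS\}
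\]
is dense in $D(\Delta)$.
\end{proposition}
\begin{proof}
Recall the maximum principle: if $g\in L^2(X)$ and $0\le g\le1$, then $0\le Gg\le1$. It follows by testing the equation $(1-\Delta)Gg=g$ against $(Gg)^-$ and $(Gg-1)^+$. Since such functions $g$ span a dense subspace of $L^2(X)$, it suffices to approximate $Gg$ for one of them.

Given $\epsilon>0$, outer regularity provides an open set $U\supset\cS$ with $\meas(U)<\epsilon^2$. Define
\[
f_0:=0,\qquad f_{k+1}:=G\big(\one_{X\setminus U}\,g+\one_Uf_k\big).
\]
By induction and the maximum principle, $0\le f_k\le f_{k+1}\le1$. Let $f$ be the pointwise limit. As $U$ has finite measure, $\one_Uf_k\to\one_Uf$ in $L^2(X)$. Therefore $f=G(\one_{X\setminus U}\,g+\one_Uf)$, that is,
\[
\Delta f=\one_{X\setminus U}\,(f-g).
\]
Thus $f\in\cA$, and $\|f-Gg\|_D=\|\one_U(f-g)\|_2<\epsilon$.
\end{proof}

The next lemma will be used twice: first with $v\in\cA$, and then with $v$ the test function in \eqref{eq:BE}.

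\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
For each $v\in D_\infty(\Delta)$ there is a constant $C_v$ such that
\[
\int\eta^2|\nabla v|^2\le C_v\int\big(\eta^2+|\nabla\eta|^2\big)\qquad\text{for all }\eta\in H^{1,2}(X).
\]
\end{lemma}
\begin{proof}
By truncation we may take $\eta$ bounded. Testing $\Delta v$ against $\eta^2v$ gives
\begin{align*}
\int\eta^2|\nabla v|^2&=-\int\eta^2v\Delta v-2\int\eta v\langle\nabla\eta,\nabla v\rangle\\
&\le\|v\Delta v\|_\infty\int\eta^2+2\|v\|_\infty^2\int|\nabla\eta|^2+\frac12\int\eta^2|\nabla v|^2.
\end{align*}
The last term is finite and can be absorbed.
\end{proof}

\section{Almost smooth metric measure space}\label{sec:as}
\subsection{Calculus on the smooth part}
\begin{definition}[Almost smooth space, {\cite[Definition 4.13]{HS}}]\label{def:as}
A metric measure space $X$ is \emph{$n$-dimensional almost smooth} if it has a closed subset $\cS$ with the following properties.
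\begin{enumerate}
\item (Smoothness) The set $\cR:=X\setminus\cS$ is locally isometric, as a metric measure space, to an $n$-dimensional Riemannian manifold without boundary, with a measure $e^{-w}\di\mathrm{vol}$ where $w$ is smooth.
\item (Zero capacity) On each open ball $B$ there are locally Lipschitz functions $\zeta_k:B\to[0,1]$, each vanishing near $\cS\cap B$, with $\int_B\big((1-\zeta_k)^2+|\nabla\zeta_k|^2\big)\to0$.
\end{enumerate}
\end{definition}

Fix such a space. Zero capacity implies $\meas(\cS)=0$. Hence the local slope of a Lipschitz function equals $|df|$ a.e., by Rademacher's theorem on $\cR$. It follows that $H^{1,2}(X)$ is the closure, in the classical weighted Sobolev space $W^{1,2}(\cR)$, of the bounded Lipschitz functions on $X$ which lie in that space. Indeed, a sequence with bounded energy which converges in $L^2$ converges weakly in $W^{1,2}(\cR)$, and a linear subspace has the same weak and strong closures. The same argument gives $|\nabla f|=|df|$ a.e.\ for $f\in H^{1,2}(X)$.

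In particular $X$ is IH, and $H^{1,2}(X)$ contains every function in $W^{1,2}(\cR)$ with compact support in $\cR$. Moreover $C_c^\infty(\cR)\subset D(\Delta)$, and on $\cR$ the Laplacian acts in the sense of distributions as $\Delta f=\tr\Hess_f-\langle\nabla w,\nabla f\rangle$. Interior elliptic regularity \cite[Chapters 8 and 9]{GT} gives
\begin{equation}\label{eq:reg}
D(\Delta)\subset W^{2,2}_\loc(\cR),\qquad D_\infty(\Delta)\subset C^1(\cR).
\end{equation}

For $N\in(n,\infty]$ put $\Ric_N:=\Ric+\Hess_w-\frac{dw\otimes dw}{N-n}$. The condition $\Ric_n\ge K$ means that $dw=0$ and $\Ric\ge K$. For smooth $f$, the Bochner formula reads
\begin{equation}\label{eq:identity}
\tfrac12\Delta|\nabla f|^2-\langle\nabla\Delta f,\nabla f\rangle=|\Hess_f|^2+(\Ric+\Hess_w)(\nabla f,\nabla f).
\end{equation}

\begin{lemma}[Integrated Bochner inequality on $\cR$]\label{lem:bochner}
Suppose that $\Ric_N\ge K$ on $\cR$. Then for $f\in W^{2,2}_\loc(\cR)$ and $0\le\psi\in\Lip_c(\cR)$,
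\begin{equation}\label{eq:bochner}
\begin{split}
&\int\psi\left(\max\left\{|\Hess_f|^2,\frac{(\Delta f)^2}{N}\right\}+K|\nabla f|^2\right)\\
&\qquad\le\int\Big(\psi(\Delta f)^2+\Delta f\langle\nabla f,\nabla\psi\rangle-\Hess_f(\nabla f,\nabla\psi)\Big).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Both sides are continuous under $W^{2,2}$-convergence near the support of $\psi$, so we may take $f$ smooth. If $n<N<\infty$, the Cauchy--Schwarz inequality gives
\[
|\Hess_f|^2+\frac{\langle\nabla w,\nabla f\rangle^2}{N-n}\ge\frac{(\tr\Hess_f)^2}{n}+\frac{\langle\nabla w,\nabla f\rangle^2}{N-n}\ge\frac{(\Delta f)^2}{N}.
\]
So the right side of \eqref{eq:identity} is at least $\max\{|\Hess_f|^2,(\Delta f)^2/N\}+K|\nabla f|^2$. This bound is immediate when $N=n$ or $N=\infty$. Now multiply \eqref{eq:identity} by $\psi$ and integrate each term on its left side by parts once.
\end{proof}

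\subsection{Cut-off functions}
From now on $\cA$ is the space of Proposition \ref{prop:dense} for the singular set $\cS$. The next result is the only place where (a) or (b) is used.

\begin{proposition}[Cut-off adapted to a function]\label{prop:cutoff}
Suppose that $X$ is proper and satisfies (a) or (b) of Theorem \ref{thm:BE}. Then for each $f\in\cA$ there are $\chi_i\in\Lip_c(\cR)$ with
\[
0\le\chi_i\le1,\qquad\chi_i\to1\ \text{a.e.},\qquad\int|\nabla f|^2|\nabla\chi_i|^2\to0.
\]
\end{proposition}
\begin{proof}
\textbf{Step 1}: \textit{On each open ball $B$ there are locally Lipschitz functions $\zeta_k:B\to[0,1]$, each vanishing near $\cS\cap B$, with}
\begin{equation}\label{eq:zeta}
\int_B\big((1-\zeta_k)^2+|\nabla f|^2|\nabla\zeta_k|^2\big)\to0.
\end{equation}

Assume (a). Then $|\nabla f|$ is essentially bounded near each point of $\cS$, because $f$ is bounded and harmonic there. The same holds near each point of $\cR$ by \eqref{eq:reg}. By properness $|\nabla f|\in L^\infty(B)$, so the functions of Definition \ref{def:as} satisfy \eqref{eq:zeta}.

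Assume (b). We may suppose that $\cS\cap B\neq\emptyset$. Put $\delta:=\dist(\cdot,\cS\cap B)$. Lemma \ref{lem:cacc}, applied to $v=f$ and $\eta=\min\{1,(3-\delta/\epsilon)^+\}$, gives for all small $\epsilon$
\begin{equation}\label{eq:tube}
\int_{\{\delta<2\epsilon\}}|\nabla f|^2\le C_f(1+\epsilon^{-2})\,\meas(\{\delta<3\epsilon\})\le C\epsilon^2,
\end{equation}
with $C$ independent of $\epsilon$. Let
\[
\theta_j:=\min\{1,(2^j\delta-1)^+\},\qquad\zeta_k:=\frac1k\sum_{j=k+1}^{2k}\theta_j.
\]
The gradient of $\theta_j$ is bounded by $2^j$ and vanishes a.e.\ outside $\{2^{-j}<\delta<2^{1-j}\}$. These sets are pairwise disjoint. So for large $k$, \eqref{eq:tube} with $\epsilon=2^{-j}$ yields
\[
\int|\nabla f|^2|\nabla\zeta_k|^2=\frac1{k^2}\sum_{j=k+1}^{2k}\int|\nabla f|^2|\nabla\theta_j|^2\le\frac Ck.
\]
Since $\zeta_k=0$ on $\{\delta\le2^{-2k}\}$ and $\zeta_k=1$ on $\{\delta\ge2^{-k}\}$, Step 1 follows.

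\medskip
\textbf{Step 2}: \textit{Conclusion.}

Fix $o\in X$. For each $i\ge1$, take a function $\zeta$ from Step 1 on $B_{3i}(o)$ for which the integral in \eqref{eq:zeta} is at most $2^{-i}$, and set
\[
\chi_i:=\zeta\cdot\min\{1,(2-\dist(o,\cdot)/i)^+\}.
\]
By properness, $\chi_i\in\Lip_c(\cR)$. We have $\sum_i\int_{B_i(o)}(1-\chi_i)^2<\infty$, so $\chi_i\to1$ a.e. Finally, $\int|\nabla f|^2|\nabla\chi_i|^2\le2^{1-i}+2i^{-2}\|\nabla f\|_2^2$.
\end{proof}

\section{From almost smooth to RCD}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:BE}]
Fix $0\le\varphi\in D_\infty(\Delta)$. Below, $C$ depends only on $K$ and $\varphi$. For $f\in\cA$, let $\chi_i$ be given by Proposition \ref{prop:cutoff}, and write
\[
e_i:=\big\||\nabla f||\nabla\chi_i|\big\|_2\to0.
\]

\textbf{Step 1}: \textit{If $f\in\cA$, then $\|\Hess_f\|_2\le C\|f\|_D$.}

Inequality \eqref{eq:bochner} with $\psi=\chi_i^2$ gives
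\[
\|\chi_i\Hess_f\|_2^2\le\|\Delta f\|_2^2+|K|\,\|\nabla f\|_2^2+2e_i\big(\|\Delta f\|_2+\|\chi_i\Hess_f\|_2\big).
\]
The left side is finite by \eqref{eq:reg}, and $2e_i\|\chi_i\Hess_f\|_2\le2e_i^2+\frac12\|\chi_i\Hess_f\|_2^2$. Absorb this last term and apply Fatou's lemma.

\medskip
\textbf{Step 2}: \textit{If $f\in D(\Delta)$, then $\big\||\nabla f||\nabla\varphi|\big\|_2\le C\|f\|_D$.}

By Proposition \ref{prop:dense} and Fatou's lemma, we may take $f\in\cA$. The function $\eta=\chi_i|\nabla f|$ belongs to $H^{1,2}(X)$ and satisfies $|\nabla\eta|\le|\Hess_f|+|\nabla f||\nabla\chi_i|$. Lemma \ref{lem:cacc} with $v=\varphi$ therefore gives
\[
\big\|\chi_i|\nabla f||\nabla\varphi|\big\|_2\le C\big(\|\nabla f\|_2+\|\Hess_f\|_2+e_i\big).
\]
Let $i\to\infty$ and use Step 1.

\medskip
\textbf{Step 3}: \textit{If $f\in D(\Delta)$, then}
\begin{equation}\label{eq:weak}
\int\varphi\left(\frac{(\Delta f)^2}{N}+K|\nabla f|^2\right)\le\int\Delta f\big(\varphi\Delta f+\langle\nabla f,\nabla\varphi\rangle\big)+\frac12\int|\nabla f|^2\Delta\varphi.
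\end{equation}

By Step 2, each term is a continuous quadratic form on $D(\Delta)$. So we may again take $f\in\cA$. Apply \eqref{eq:bochner} with $\psi=\chi_i\varphi$, which lies in $\Lip_c(\cR)$ by \eqref{eq:reg}. The terms containing $\nabla\chi_i$ are bounded by $e_i\|\varphi\|_\infty(\|\Delta f\|_2+\|\Hess_f\|_2)$, which tends to zero by Step 1. Thus
\[
\int\chi_i\varphi\left(\frac{(\Delta f)^2}{N}+K|\nabla f|^2\right)\le\int\chi_i\Delta f\big(\varphi\Delta f+\langle\nabla f,\nabla\varphi\rangle\big)-\int\chi_i\Hess_f(\nabla f,\nabla\varphi)+o(1).
\]
By \eqref{eq:reg} we can test $\Delta\varphi$ against $\chi_i|\nabla f|^2$. This gives
\[
-\int\chi_i\Hess_f(\nabla f,\nabla\varphi)=\frac12\int\chi_i|\nabla f|^2\Delta\varphi+\frac12\int|\nabla f|^2\langle\nabla\chi_i,\nabla\varphi\rangle.
\]
The last integral is at most $Ce_i\|f\|_D$ in absolute value, by Step 2. Dominated convergence now yields \eqref{eq:weak}.

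\medskip
\textbf{Step 4}: \textit{Conclusion.}

Let $f\in D(\Delta)$. For bounded $\eta\in H^{1,2}(X)$, testing $\Delta f$ against $\varphi\eta$ gives
\[
\int\eta\big(\varphi\Delta f+\langle\nabla f,\nabla\varphi\rangle\big)=-\int\varphi\langle\nabla\eta,\nabla f\rangle.
\]
The expression in parentheses is in $L^2(X)$ by Step 2. So by truncation the identity holds for every $\eta\in H^{1,2}(X)$. If $\Delta f\in H^{1,2}(X)$, the choice $\eta=\Delta f$ turns \eqref{eq:weak} into \eqref{eq:BE}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:QL} and \ref{thm:four}]
Assume (2) of either theorem. By Lemma \ref{lem:doubling}, $X$ is proper and satisfies the volume growth condition. In Theorem \ref{thm:QL}, applying QL on small balls gives (a). In Theorem \ref{thm:four}, (b) is assumed. Hence $X$ is a $\BE(K,N)$ space by Theorem \ref{thm:BE}. As SL is assumed, $X$ is an $\RCD(K,N)$ space.

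Conversely, assume (1). Then SL holds by definition, while PI and QL hold by Theorem \ref{thm:known}. It remains to check the curvature bound, which is the classical Bakry-\'Emery computation. Taking $f,\varphi\in C_c^\infty(\cR)$ in \eqref{eq:BE} shows that \eqref{eq:identity} is pointwise at least $(\Delta f)^2/N+K|\nabla f|^2$. Given $x\in\cR$, $\xi\in T_x\cR$ and $\lambda\in\mathbb{R}$, choose $f$ with $\nabla f(x)=\xi$ and $\Hess_f(x)=\lambda\langle\cdot,\cdot\rangle$. With $a:=dw(\xi)$ we obtain
\[
(\Ric+\Hess_w)(\xi,\xi)+n\lambda^2-\frac{(n\lambda-a)^2}{N}\ge K|\xi|^2.
\]
If $N>n$, the choice $\lambda=-a/(N-n)$ gives $\Ric_N(\xi,\xi)\ge K|\xi|^2$. If $N=n$, the left side is affine in $\lambda$ with slope $2a$, so $a=0$. Hence $dw=0$ and $\Ric\ge K$.
\end{proof}

\section{Discussion and an open problem}\label{sec:disc}
\begin{remark}[Redundant hypotheses]
The proof shows that in (2) of Theorems \ref{thm:QL} and \ref{thm:four}, PI can be replaced by properness and the volume growth condition, and QL by the qualitative condition (a). Both PI and QL then follow from Theorem \ref{thm:known}. According to a recent preprint of Picerni \cite{Picerni}, which we have not used, the volume growth condition is itself a consequence of $\BE(K,\infty)$ and SL.
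\end{remark}

\begin{remark}[Scope]
The paper \cite{HS} also contains variants in which $\cR$ is only locally $\RCD$, and an application to Einstein $4$-orbifolds. We have not treated these here. Proposition \ref{prop:dense} and Lemma \ref{lem:cacc} hold on every IH space.
\end{remark}

The cone over a circle of length greater than $2\pi$ shows that the exponent $4$ in \eqref{eq:four} cannot be replaced by $2$; see \cite[Remark 4.14]{HS}. For bounded measurable metrics on closed manifolds, Antonelli and Sz\'ekelyhidi \cite{AS} reach every codimension greater than $3-\frac1{n-1}$ by proving that eigenfunctions are Lipschitz. They ask whether codimension greater than $2$ suffices in that setting. This suggests the following.

\begin{question}
Which exponents between $2$ and $4$ can replace $4$ in case (b) of Theorem \ref{thm:BE}, where no Sobolev or Poincar\'e inequality is assumed?
\end{question}

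\end{document}
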